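# Kronecker-type identities in every dimension and the exact depth of Lorentzian Hecke-type sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mortenson expressed the triple sum with summand $q^{rs+rt+st}x^ry^sz^t$ through Appell–Lerch and theta functions. We prove an explicit identity for the corresponding $n$-fold sum for every $n$, and then for every Hecke-type sum of signature $(1,n-1)$. The identities use Appell functions of higher depth. For each sum we find the least depth that suffices, and prove that the sum is transcendental over the field generated by all Appell functions of smaller depth. This classifies the sums that can be expanded in classical Appell–Lerch functions.

## 1. Introduction

Fix $\tau$ in the upper half-plane and put $q^\alpha=e^{2\pi\sqrt{-1}\,\tau\alpha}$ for $\alpha\in\mathbb C$. Let
$$\theta(x)=\theta(x;q)=\sum_{k\in\mathbb Z}(-1)^kq^{\binom k2}x^k,\qquad 
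m(x,q,z)=\frac1{\theta(z)}\sum_{k\in\mathbb Z}\frac{(-1)^kq^{\binom k2}z^k}{1-q^{k-1}xz}.$$
Kronecker's identity states that, for $|q|<|x|<1$ and $y\in\mathbb C^*\setminus q^{\mathbb Z}$,
$$\sum_{k\in\mathbb Z}\frac{x^k}{1-q^ky}=\kappa(x,y):=\frac{(q;q)_\infty^3\,\theta(xy)}{\theta(x)\theta(y)}.\tag{1}$$

For $r\in\mathbb Z^n$ write $x^r=\prod x_i^{r_i}$, and let $|r|=r_1+\dots+r_n$ be the signed sum. Put $\varepsilon(r)=1$ if all $r_i\ge0$, put $\varepsilon(r)=(-1)^{n-1}$ if all $r_i<0$, and put $\varepsilon(r)=0$ otherwise.

Call a symmetric $n\times n$ matrix $A$, with $n\ge2$, *Lorentzian* if its entries are nonnegative integers and it has one positive and $n-1$ negative eigenvalues. Put $\langle r,s\rangle=r^TAs$, $Q(r)=\frac12\langle r,r\rangle$ and $\rho_i=\sum_jA_{ij}$. Call the index $i$ *null* if $A_{ii}=0$. The Hecke-type sum
$$f_A(x)=\sum_{r\in\mathbb Z^n}\varepsilon(r)\,q^{Q(r)}x^r$$
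converges on $\Omega_A=\{x\in(\mathbb C^*)^n: |q|^{\rho_i}<|x_i|<1\text{ for all null } i\}$. The basic example is
$$K_n(x)=\sum_{r\in\mathbb Z^n}\varepsilon(r)\,q^{\sum_{i<j}r_ir_j}x^r .$$

### Known results

Kronecker's identity says that $K_2=\kappa$. The main theorem of Mortenson [M1] is
$$K_3(x)=\sum_{i<j}\kappa(x_i,x_j)\,m\Big(-\frac{qx_h}{x_ix_j},q^2,qx_ix_j\Big)-\frac{2(q;q)_\infty^3(q^2;q^2)_\infty^3\prod_{i<j}\theta(x_ix_j;q^2)}{\prod_i\theta(x_i)\theta(-x_i;q^2)},\tag{2}$$
where $\{i,j,h\}=\{1,2,3\}$. That paper asks for the higher-dimensional generalizations of (1).

For $n=2$, every $f_A$ can be expanded in Appell–Lerch and theta functions. See Polishchuk [P] and the explicit formulas of Hickerson–Mortenson [HM] and Mortenson–Zwegers [MZ].

For $n=3$, Bringmann, Rolen and Zwegers [BRZ] evaluated the sum with $Q=\frac12r_1^2+r_1r_2+r_1r_3+r_2r_3$. They remarked, without proof, that such an evaluation is impossible in the generic case. Mortenson [M2] studied further triple sums heuristically and suggested that more general formulas might exist.

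Modular completions are known for indefinite theta series on cones and for Appell functions of higher depth [ABMP, W, Ma, CM1, CM2]. In [ABMP, Ma, CM1], Appell functions are rewritten as indefinite theta series. I know of no general formula in the opposite direction for $n\ge3$, and of no proof that higher depth is necessary.

### New results

**Theorem 1.** Let $n\ge2$ and $|q|<|x_i|<1$ for all $i$. Let $u_1,\dots,u_n\in\mathbb C^*$ satisfy $u_ix_i\notin q^{\mathbb Z}$, and $u_i/u_j\notin q^{\mathbb Z}$ for $i\ne j$. Then, summing over ordered pairs $(i,j)$,
$$K_n(x)=\sum_{i\ne j}\frac{\theta(u_i)\,\kappa(x_i,u_i/u_j)}{\theta(u_ix_i)\,\theta(u_jx_j)}\sum_{\ell\in\mathbb Z}(-1)^\ell q^{\binom\ell2}(u_jx_ix_j)^\ell\prod_{h\ne i,j}m\Big(q^\ell u_jx_h,\,q,\,\frac1{u_hx_h}\Big).$$

For $n=3$ this is a three-parameter family of expansions in the functions $m(-qx_h/(x_ix_j),q^2,\cdot)$ that occur in (2); see (9).

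Let $\Lambda=\{k\in\mathbb Z^n:|k|=0\}$. Call $A$ *balanced* if $Q$ is negative definite on $\Lambda$. Write $ux=(u_1x_1,\dots,u_nx_n)$, and let $e_1,\dots,e_n$ be the standard basis.

**Theorem 2.** (a) Let $A$ be Lorentzian and balanced, and let $x\in\Omega_A$. Let $u\in(\mathbb C^*)^n$ satisfy $u^k\notin q^{\mathbb Z}$ for all nonzero $k\in\Lambda$. Then
$$f_A(x)\sum_{k\in\Lambda}q^{-Q(k)}(ux)^k=\sum_{i=1}^n\Phi_i,\qquad
\Phi_i=\sum_{k\in\Lambda,\ \ell\in\mathbb Z}\frac{q^{A_{ii}\ell^2/2-Q(k)}\,x_i^\ell\,(ux)^k}{\prod_{j\ne i}\big(1-q^{\langle k+\ell e_i,\,e_j-e_i\rangle}u_i/u_j\big)}.\tag{3}$$

(b) If $i$ is null, put $\lambda_j(k)=\langle k,e_j-e_i\rangle$. Then, as meromorphic functions of $x$,
$$\Phi_i=\sum_{j\ne i}\ \sum_{c=0}^{A_{ij}-1}\ \sum_{\omega^{A_{ij}}=q^cu_i/u_j}\frac{\kappa(x_i,\omega)}{A_{ij}}
\sum_{\substack{k\in\Lambda,\ \nu\in\mathbb Z\\ \lambda_j(k)=c+A_{ij}\nu}}\frac{q^{-Q(k)}(ux)^kx_i^{-\nu}}{\prod_{h\ne i,j}\big(1-q^{\lambda_h(k)}(\omega q^\nu)^{-A_{ih}}u_i/u_h\big)}.\tag{4}$$

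(c) Let $A$ be any Lorentzian matrix. Choose positive integers $N_i$ with $N_i\rho_i$ independent of $i$. Then $A'=(N_iN_jA_{ij})$ is balanced, and
$$f_A(x)=\sum_{0\le c_i<N_i}q^{Q(c)}x^c\,f_{A'}\Big((q^{\langle c,e_1\rangle}x_1)^{N_1},\dots,(q^{\langle c,e_n\rangle}x_n)^{N_n}\Big).\tag{5}$$

In particular, every $f_A$ continues meromorphically to $(\mathbb C^*)^n$. The terms of (5) are the sums over residue classes of $r$. Hence the theorem also covers arbitrary congruence conditions, such as the parity conditions in [M1].

To discuss depth, put $x_i=q^{\langle z,e_i\rangle}$ and regard all functions as meromorphic functions of $z\in\mathbb C^n$. A *monomial* is a function $q^{\xi(z)}$, where $\xi$ is affine with rational linear part. Equivalently, it is $cx^\alpha$ with $c\in\mathbb C^*$ and $\alpha\in\mathbb Q^n$. Following [ABMP, Ma, CM1], an *Appell function of depth $d$* is a series
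$$\sum_{k\in\mathbb Z^N}\frac{q^{\frac12k^TBk+k\cdot\xi}}{\prod_{j=1}^d(1-q^{\lambda_j\cdot k+\eta_j})}.\tag{6}$$
Here $B$ is rational and positive definite, the $\lambda_j\in\mathbb Q^N$ are linearly independent, the $q^{\xi_a}$ and $q^{\eta_j}$ are monomials, and no denominator vanishes identically.

Let $\mathcal E_d$ be the field generated by all monomials and all Appell functions of depth at most $d$. The field $\mathcal E_1$ is generated by monomials, theta functions and classical Appell–Lerch sums (see §3).

Let $G_A$ be the graph on $\{1,\dots,n\}$ in which $i\ne j$ are adjacent when $(A^{-1})_{ij}\ne0$. Define
$$d(A)=\begin{cases}n-1&\text{if $G_A-i$ is connected for some non-null $i$,}\\ n-2&\text{otherwise.}\end{cases}$$

**Theorem 3.** For every Lorentzian $A$ we have $f_A\in\mathcal E_{d(A)}$. If $d(A)\ge1$, then $f_A$ is transcendental over $\mathcal E_{d(A)-1}$. In particular, the depth $n-2$ in Theorem 1 cannot be lowered.

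**Corollary 4.** The sum $f_A$ lies in $\mathcal E_1$ exactly in the following cases:

1. $n=2$;
2. $n=3$ and $A_{11}=A_{22}=A_{33}=0$;
3. $n=3$ and, after renumbering, $A_{22}=A_{33}=0$ and $A_{11}A_{23}=A_{12}A_{13}$.

In every other case, $f_A$ is transcendental over $\mathcal E_1$.

Mortenson's sum belongs to family 2, and the sum of [BRZ] belongs to family 3. These statements concern $f_A$ as a function of $x$. Special values can be simpler, as in Zwegers' triple sums for two fifth order mock theta functions (see [M2]).

## 2. Proofs of the identities

A Lorentzian form is not positive semidefinite on any plane, so $A_{ij}>0$ for $i\ne j$. It follows that $G_A$ is connected, since otherwise $A$ would be block diagonal. It also follows that each principal submatrix of size at least $2$ is Lorentzian, because its space contains a vector $e_i+e_j$ of positive norm.

We first check convergence on $\Omega_A$. If all coordinates of $r$ are nonnegative and $r_i$ is the largest, then
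$$|q^{Q(r)}x^r|\le|q|^{A_{ii}r_i^2/2}|x_i|^{r_i}\prod_{j\ne i}|q^{r_i}x_j|^{r_j}.$$
The sum of the last product over $0\le r_j\le r_i$ is bounded uniformly in $r_i$. So the positive part of the series converges absolutely and locally uniformly. The substitution $r_i\mapsto-1-r_i$ turns the negative part into a monomial times the positive part at the point $(q^{\rho_i}/x_i)_i$.

The following classical lemma is the simplex case of Brion's formula [B], combined with reciprocity. The approach of multiplying by theta functions and using (1) has precedents for double sums in [M0, MZ].

**Lemma 5.** For distinct $v_1,\dots,v_n\in\mathbb C^*$ and every $N\in\mathbb Z$,
$$\sum_{|r|=N}\varepsilon(r)v^r=\sum_i\frac{v_i^N}{\prod_{j\ne i}(1-v_j/v_i)}.$$

*Proof.* Start from the partial fraction expansion
$$\prod_i\frac1{1-Wv_i}=\sum_i\frac1{1-Wv_i}\prod_{j\ne i}\frac1{1-v_j/v_i}.\tag{7}$$
Subtract the Laurent expansion at $W=\infty$ from the expansion at $W=0$, and compare coefficients of $W^N$. ∎

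To rearrange sums we use the following bound. For fixed $y\in\mathbb C^*\setminus q^{\mathbb Z}$,
$$|1-q^py|^{-1}\ll\min(1,|q|^{-p})\qquad(p\in\mathbb Z).\tag{8}$$

### Proof of Theorem 1

Put $c(\ell)=(-1)^\ell q^{\binom\ell2}$, so that $c(a+b)=c(a)c(b)q^{ab}$. Multiply $K_n$ by $\prod_i\theta(u_ix_i)$, and write the summation index of the $i$th theta function as $\ell_i-r_i$. With $v_i=1/(u_iq^{\ell_i})$ we obtain
$$K_n(x)\prod_i\theta(u_ix_i)=\sum_{\ell\in\mathbb Z^n}\prod_ic(\ell_i)(u_ix_i)^{\ell_i}\sum_r\varepsilon(r)\,c(-|r|)\,v^r .$$
By Lemma 5, the inner sum equals $\sum_i\theta(1/v_i)\prod_{h\ne i}(1-v_h/v_i)^{-1}$. Since $c(\ell_i)u_i^{\ell_i}\theta(u_iq^{\ell_i})=\theta(u_i)$, this gives
$$K_n(x)\prod_i\theta(u_ix_i)=\sum_i\theta(u_i)\sum_{\ell\in\mathbb Z^n}x_i^{\ell_i}\prod_{h\ne i}\frac{c(\ell_h)(u_hx_h)^{\ell_h}}{1-q^{\ell_i-\ell_h}u_i/u_h}.$$

Now apply (7) to the numbers $v_h$ with $h\ne i$, taking $W=1/v_i$:
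$$\prod_{h\ne i}\frac1{1-q^{\ell_i-\ell_h}u_i/u_h}=\sum_{j\ne i}\frac1{1-q^{\ell_i-\ell_j}u_i/u_j}\prod_{h\ne i,j}\frac1{1-q^{\ell_j-\ell_h}u_j/u_h}.$$
The series belonging to each pair $(i,j)$ converges absolutely. Indeed, by (8) and $|q|<|x_i|<1$, the sum of absolute values over $\ell_i$ is $O(|x_i|^{\ell_j})$, and the other indices carry Gaussian factors. This justifies the rearrangements.

By (1), the sum over $\ell_i$ equals $x_i^{\ell_j}\kappa(x_i,u_i/u_j)$. The substitution $k\mapsto1-k$ in the definition of $m$ gives
$$\sum_k\frac{c(k)b^k}{1-q^{-k}y}=\theta(b)\,m(by,q,1/b).$$
Use this to sum over each $\ell_h$ with $h\ne i,j$, and divide by $\prod_i\theta(u_ix_i)$. ∎

**The case $n=3$.** Put $a=u_jx_ix_j$ and $b=u_hx_h$. In the double sum over $(\ell_j,\ell_h)$, substitute $\ell_j=s+p+e$ and $\ell_h=s-p$, with $s,p\in\mathbb Z$ and $e\in\{0,1\}$. The sums over $s$ and $p$ separate, and the inner sum in Theorem 1 becomes
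$$\frac1{\theta(b)}\sum_{e=0}^1(-a)^e\,\theta(-q^eab;q^2)\,\theta\Big(-\frac{q^{1+e}a}{b};q^2\Big)\,m\Big(-\frac{qx_h}{x_ix_j},\,q^2,\,-\frac{q^{1+e}a}b\Big).\tag{9}$$

### Proof of Theorem 2

(a) In the product on the left of (3), put $p=k+r$. Since $Q(r)-Q(p-r)=\langle p,r\rangle-Q(p)$, the product equals
$$\sum_{p\in\mathbb Z^n}q^{-Q(p)}(ux)^p\sum_{|r|=|p|}\varepsilon(r)v^r,\qquad v_i=q^{\langle p,e_i\rangle}/u_i .$$
Apply Lemma 5. In its $i$th term write $p=k+\ell e_i$, with $\ell=|p|$ and $k\in\Lambda$. The result is the summand of $\Phi_i$.

It remains to see that each $\Phi_i$ converges absolutely. If $A_{ii}>0$, this follows at once from (8). If $i$ is null, (8) bounds the summand by $|q|^{-Q(k)}e^{O(1+\|k\|)}$ times $|x_i|^\ell$ for $\ell\ge0$, and times $|x_iq^{-\rho_i}|^\ell$ for $\ell<0$. These bounds are summable on $\Omega_A$.

(b) Fix $k$ and put $y_j=q^{\lambda_j(k)}u_i/u_j$. The denominator of $\Phi_i$ is $\prod_{j\ne i}(1-y_jW^{A_{ij}})$ at $W=q^\ell$. By the hypothesis on $u$, this polynomial has simple roots. Hence
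$$\prod_{j\ne i}\frac1{1-y_jW^{A_{ij}}}=\sum_{j\ne i}\ \sum_{\zeta^{A_{ij}}=y_j}\frac{1}{A_{ij}(1-\zeta W)}\prod_{h\ne i,j}\frac1{1-y_h\zeta^{-A_{ih}}}.$$
Write $\lambda_j(k)=c+A_{ij}\nu$ with $0\le c<A_{ij}$, and write $\zeta=\omega q^\nu$. For $|q|<|x_i|<1$, identity (1) gives
$$\sum_\ell \frac{x_i^\ell}{1-\zeta q^\ell}=x_i^{-\nu}\kappa(x_i,\omega).$$
All the resulting series converge absolutely by (8). This proves (4) for $|q|<|x_i|<1$, and hence in general by continuation.

(c) Let $\mathbf 1=(1,\dots,1)$. If $|s|=0$, then the vector $(N_is_i)_i$ is orthogonal to $\mathbf 1$ for the form $A$. Since $Q(\mathbf 1)>0$, the form is negative definite on $\mathbf 1^\perp$. So $A'$ is balanced.

Now write $r_i=c_i+N_is_i$ with $0\le c_i<N_i$. Then $\varepsilon(r)=\varepsilon(s)$, and (5) follows. The new arguments lie in $\Omega_{A'}$ because $c_j+1\le N_j$ for all $j$. ∎

## 3. The upper bound in Theorem 3

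Restricting (6) to a coset of a finite-index sublattice gives a monomial times an Appell function of the same depth. This has two consequences.

First, suppose that the $\lambda_j$ split into two nonempty families that are orthogonal for $B^{-1}$. Let $W$ be the span of the vectors $B^{-1}\lambda_j$ of the first family, and let $W^\perp$ be its $B$-orthogonal complement. The first family vanishes on $W^\perp$ and the second vanishes on $W$. On each coset of $(\mathbb Z^N\cap W)\oplus(\mathbb Z^N\cap W^\perp)$, the series therefore factors into two series of smaller depth. So it lies in $\mathcal E_{d-1}$.

Second, let $d\le1$. Splitting along a $B$-orthogonal rational basis, which starts with $B^{-1}\lambda_1$ if $d=1$, reduces (6) to Jacobi theta functions and sums
$$\sum_k\frac{q^{ak^2/2+k\xi}}{1-q^{bk+\eta}},\qquad a,b\in\mathbb Q_{>0}.$$
Choose positive integers $s,s'$ with $as=bs'$. Split $k$ modulo $s$, and use $1/(1-v)=(1+\dots+v^{s'-1})/(1-v^{s'})$. This produces the classical Appell–Lerch sums that appear in the definition of $m$, with base $q^{as^2}$. So $\mathcal E_1$ has the description given in §1.

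We now show that $f_A\in\mathcal E_{d(A)}$. Passing from $A$ to $A'$ changes neither the graph nor the null indices. By (5), we may assume that $A$ is balanced. Fix $u$ as in Theorem 2. The theta factor in (3) is a nonzero element of $\mathcal E_0$.

If $i$ is null, the forms $\lambda_j$, $j\ne i$, are linearly independent on $\Lambda$. Hence so are the forms $\lambda_h-(A_{ih}/A_{ij})\lambda_j$, $h\ne i,j$, that occur in (4). Thus $\Phi_i\in\mathcal E_{n-2}$.

If $i$ is not null, $\Phi_i$ is an Appell function of depth $n-1$ for the positive definite form $-\langle k,k\rangle+A_{ii}\ell^2$. Its denominator forms have dual Gram matrix with entries
$$-\langle e_j-e_i,e_h-e_i\rangle+\frac{(A_{ij}-A_{ii})(A_{ih}-A_{ii})}{A_{ii}}=\frac{A_{ij}A_{ih}}{A_{ii}}-A_{jh}\qquad(j,h\ne i).$$
By the Schur complement formula, this matrix is minus the inverse of $\big((A^{-1})_{jh}\big)_{j,h\ne i}$. If $G_A-i$ is disconnected, it is block diagonal, and so $\Phi_i\in\mathcal E_{n-2}$.

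Hence $f_A\in\mathcal E_{d(A)}$ in all cases.

## 4. Three lemmas on difference equations

The methods of this section come from difference Galois theory [PS]. Lemma 6 is of the type used in Karr's theory of summation [K].

Let $\mathcal M$ be the field of meromorphic functions of $t\in\mathbb C$. Put $\sigma g(t)=g(t+1)$, $\Delta=\sigma-1$ and $C=\ker\Delta$. We use Hurwitz's theorem [Hu] that $\Delta:\mathcal M\to\mathcal M$ is surjective.

A *Gaussian* is a function $q^{at^2+bt+c}$ with $a\in\mathbb Q$ and $b,c\in\mathbb C$. Its *type* is $(a,q^b)$. Two Gaussians of the same type have ratio in $C$, and $\sigma$ sends the type $(a,v)$ to $(a,q^{2a}v)$. Let $R$ be the $C$-span of the Gaussians, and let $\mathbb K$ be its field of fractions.

Gaussians of distinct types are linearly independent over $C$. To see this, evaluate a relation at $t_0+N$, where all its coefficients are finite and nonzero at $t_0$. The terms with least $a$ give a nontrivial sum $\sum c_vv^N$ that decays faster than every exponential as $N\to+\infty$. This contradicts the invertibility of the Vandermonde matrix. Thus $R$ is graded by type.

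**Lemma 6.** Let $g_1,\dots,g_N$ be Gaussians with $a\ne0$ whose types lie in distinct $\sigma$-orbits, and let $\Delta y_\alpha=g_\alpha$. Then no nontrivial $C$-linear combination of the $y_\alpha$ is algebraic over $\mathbb K$.

*Proof.* We first show that every nonzero $\sigma$-stable ideal $I$ of $R$ equals $R$.

Let $R_0$ be the span of the Gaussians with $a=0$. On $R_0$ the operator $\sigma$ is diagonal, with eigenspaces $Cq^{bt}$. So a nonzero $\sigma$-stable ideal of $R_0$ contains an eigenvector, which is a unit.

Choose $0\ne r=\sum_{a\in J}r_aq^{at^2}\in I$, with $r_a\in R_0$ and $J$ as small as possible. After multiplying by a Gaussian we may assume $0\in J$. The coefficients $r_0$ of the elements of $I$ supported on $J$ form a nonzero $\sigma$-stable ideal of $R_0$. So we may take $r_0=1$. Then $\Delta r\in I$ has smaller support and must vanish. Hence $r\in C^*$ and $I=R$.

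Now suppose that $y=\sum c_\alpha y_\alpha$ has minimal polynomial $T^s+b_1T^{s-1}+\cdots$ over $\mathbb K$. Put $p=\Delta y=\sum c_\alpha g_\alpha$. Apply $\sigma$ to the equation for $y$. Uniqueness of the minimal polynomial gives $b_1=sp+\sigma b_1$. Thus $p=\Delta b$, where $b=-b_1/s\in\mathbb K$.

The ideal $\{r\in R:rb\in R\}$ is nonzero. It is $\sigma$-stable, because $\sigma(r)b=\sigma(rb)-\sigma(r)p$. Hence $b\in R$.

An orbit of types with $a\ne0$ is infinite. By considering the first and last components of $b$ in such an orbit, we see that $\Delta b$ has either no components in it or at least two. But $p$ has exactly one component in the orbit of $g_\alpha$ when $c_\alpha\ne0$. So all $c_\alpha$ vanish. ∎

Call a derivation *invariant* if it commutes with $\sigma$.

**Lemma 7.** Let $E$ be a field with $C\subseteq E\subseteq\mathcal M$ and $\sigma E=E$. Let $Y$ be an invertible matrix over $\mathcal M$ with $\sigma Y=PY$, where $P$ has entries in $E$. Put $L=E(Y)$.

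(a) Every invariant derivation $\partial$ of $E$ with $\partial P=0$ extends to an invariant derivation of $L$.

(b) An element of $L$ killed by all invariant $E$-linear derivations of $L$ is algebraic over $E$.

(c) For invariant $E$-linear derivations $D_i$ of $L$, the matrices $X_i=Y^{-1}D_iY$ have entries in $C$, and $D_1\cdots D_sY=YX_1\cdots X_s$.

*Proof.* In characteristic zero, $\partial$ has extensions $D$ to $L$. Each is determined by its matrix $Y^{-1}DY$. These matrices form a nonempty affine $L$-subspace $\mathcal X$ of the space of matrices.

Since $\partial P=0$, the matrix of the extension $\sigma D\sigma^{-1}$ is $\sigma(Y^{-1}DY)$. So $\sigma\mathcal X=\mathcal X$, and the invariant extensions correspond to the points of $\mathcal X$ with entries in $C$.

The reduced row echelon system that defines $\mathcal X$ is unique, so its coefficients lie in $C$. Hence $\mathcal X$ has a point over $C$, which proves (a).

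If $\partial=0$, then $\mathcal X$ is spanned by its points over $C$. An element as in (b) is therefore killed by all $E$-linear derivations of $L$, so it is algebraic over $E$. Part (c) follows because the $D_i$ kill $C$. ∎

**Lemma 8.** Take finitely many Appell functions of depth less than $d$, and take $w\in\mathbb Z^n$. After $w$ is replaced by any sufficiently divisible multiple, these functions are among the entries of a vector $\mathbf a$ satisfying
$$\mathbf a(z+w)=P'(z)\,\mathbf a(z).$$
The entries of $P'$ are finite sums of monomials. The matrix $P'$ is block triangular with at most $d$ diagonal blocks, and each of these is a diagonal matrix of monomials.

*Proof.* In (6), the shift by $w$ adds a rational vector $\alpha$ to $\xi$ and rational numbers $\beta_j$ to the $\eta_j$. The matrix $(\lambda_j^TB^{-1}\lambda_h)$ is invertible. So there are rational $k_0$ and $n_j$ with
$$\alpha=Bk_0+\sum_jn_j\lambda_j,\qquad \lambda_j\cdot k_0=\beta_j .$$
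Scale $w$ so that these are integral, and so that the same holds when any set of denominators is deleted.

Put $v_j=q^{\lambda_j\cdot k+\eta_j}$. After the substitution $k\mapsto k-k_0$, the shifted summand is the original summand times $\mu\prod_jv_j^{n_j}$, where $\mu$ is a monomial independent of $k$. The Laurent polynomial $\prod v_j^{n_j}-1$ lies in the ideal generated by the $1-v_j$.

So the shifted function is $\mu$ times the original, plus a combination, with monomial coefficients, of functions obtained by deleting one denominator and changing $\xi$ by a constant. Repeat the argument for these functions, and group all the functions by depth. ∎

## 5. The lower bound in Theorem 3

Let $d=d(A)\ge1$, and suppose that $f_A$ is algebraic over $\mathcal E_{d-1}$. We will construct a $d$-fold commutator of derivations that kills the Appell functions of smaller depth, but not a certain function built from $f_A$.

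### Step 1. Faces

A *face* is a set $S\subseteq[n]=\{1,\dots,n\}$ that either has at least two elements or consists of one non-null index. The form is nondegenerate on $V_S=\operatorname{span}(e_i:i\in S)$. Let $\pi_S$ be the orthogonal projection onto $V_S$.

Let $f_S$ be the sum attached to the corresponding principal submatrix, viewed as a function of $z$. It is a theta series when $S$ is a singleton. Put $F_S(z)=q^{Q(\pi_Sz)}f_S(z)$. This depends only on $\pi_Sz$, and where the series converges,
$$F_S(z)=\sum_{r\in\mathbb Z^S}\varepsilon(r)q^{Q(r+\pi_Sz)}.$$

If $i\in S$ and $S\setminus i$ is a face, then $U(S,i)=V_S\cap V_{S\setminus i}^\perp$ is a negative definite rational line. For such a line $U$, let $\pi_U$ be the orthogonal projection and put $g_U(z)=q^{Q(\pi_Uz)}$. We claim that
$$F_S(z)-F_S(z+e_i)=\begin{cases}g_{U(S,i)}(z)\,F_{S\setminus i}(z)&\text{if $S\setminus i$ is a face,}\\0&\text{otherwise.}\end{cases}\tag{10}$$

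In the first case, all three series converge when $|q|<|x_j|<1$ for all $j$. The difference $\varepsilon(r)-\varepsilon(r-e_i)$ vanishes unless $r_i=0$, and then it equals the function $\varepsilon$ of the remaining coordinates. This gives (10).

In the second case, either $S=\{i\}$, where the claim is clear, or $S=\{i,j\}$ with $j$ null. In the latter case, summing over $r_j$ gives
$$f_S=\sum_\ell \frac{q^{A_{ii}\ell^2/2}x_i^\ell}{1-q^{A_{ij}\ell}x_j}.$$
This series is meromorphic for all $x_j\ne0$, and the shift $\ell\mapsto\ell+1$ proves the claim.

Choose a finite set $\Gamma_S\subset\mathbb Z^n$, containing $0$, that maps bijectively onto $\pi_S\mathbb Z^n/\mathbb Z^S$. The functions $F_S(z+\gamma)$, $\gamma\in\Gamma_S$, are linearly independent over $\mathbb C$. Indeed, each is $q^{Q(\pi_Sz)}x^{\pi_S\gamma}$ times a nonzero single-valued meromorphic function of $x$, and the exponents $\pi_S\gamma$ are distinct modulo $\mathbb Z^n$.

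### Step 2. A chain of faces

If $d=n-1$, remove from $G_A$ a non-null vertex that leaves it connected.

If $d=n-2$, then $n\ge3$, and we remove two leaves of a spanning tree. Removing either leaf alone leaves the graph connected, so both leaves are null by the definition of $d(A)$.

In both cases a connected graph on $d$ vertices remains. Number these vertices $1,\dots,d$ so that each vertex after the first is adjacent to an earlier one. Put
$$S_p=\{p+1,\dots,n\}\quad(0\le p\le d),\qquad U_p=U(S_{p-1},p)\quad(1\le p\le d).$$
The face $S_d$ contains no smaller face.

Let $e_i^*$ be the basis dual to $e_i$ for the form, so that $\langle e_i^*,e_j^*\rangle=(A^{-1})_{ij}$. The line $U([n],i)$, when defined, is spanned by $e_i^*$. The line $U_p$ is the orthogonal complement of $\operatorname{span}(e_1^*,\dots,e_{p-1}^*)$ in $\operatorname{span}(e_1^*,\dots,e_p^*)$. The only $e_i^*$ that could span it is $e_p^*$. For $p\ge2$ this is excluded, because $p$ is adjacent to an earlier vertex. Hence
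$$U_p\ne U([n],i)\qquad\text{for all $i$ and all $p\ge2$.}\tag{11}$$

### Step 3. Restriction to a line

By (10), we have $f_{S\setminus i}(z)=f_S(z)-q^{A_{ii}/2}x_if_S(z+e_i)$. The field $\mathcal E_{d-1}$ is stable under translations. So all the functions $f_S(z+\gamma)$, $\gamma\in\Gamma_S$, are algebraic over it. Fix an equation for each, whose coefficients are polynomials in monomials and in finitely many Appell functions of depth less than $d$.

Choose $w\in\mathbb Z^n$ with $\pi_{S_d}w\ne0$ and not orthogonal to any $U(S,i)$. Scale $w$ so that Lemma 8 applies to these Appell functions, and so that $\pi_Sw\in\mathbb Z^S$ for every face $S$. Whenever $S\setminus i$ is a face, the $i$th coordinate of $\pi_Sw$ is nonzero, because $w$ is not orthogonal to $U(S,i)$.

Let $F$ be the column vector with entries $F_S(z+\gamma)$, for all faces $S$ and all $\gamma\in\Gamma_S$. Move from $\gamma$ to $\gamma+\pi_Sw$ by steps $\pm e_i$, monotonically in each coordinate, and apply (10) at each step. Use (10) again to reduce the resulting shifts on smaller faces to the chosen representatives. This gives
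$$F(z+w)=P(z)F(z),$$
where the blocks $P_{ST}$ have the following properties.

* **(P1)** $P_{SS}$ is the identity, and $P_{ST}=0$ unless $T\subseteq S$.
* **(P2)** For $T\subsetneq S$, each entry of $P_{ST}$ is an integer combination of products. Each product has one integer translate of $g_U$ for each step of a chain of faces from $S$ to $T$, where $U$ is the line of that step.
* **(P3)** Up to one sign for the whole block, each entry of $P_{S,S\setminus i}$ is a possibly empty sum of integer translates of $g_{U(S,i)}$. Every row contains a nonempty sum.

Choose $z^0\in\mathbb C^n$ with the following three properties. Each of them fails only on a set of measure zero.

1. All the finitely many functions above are holomorphic at $z^0$, and the leading coefficients of the chosen equations do not vanish there.
2. The numbers $1,\ 1/\tau,\ z_1^0,\dots,z_n^0$ are linearly independent over $\mathbb Q$.
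3. The numbers $F_{S_d}(z^0+\gamma)$, $\gamma\in\Gamma_{S_d}$, are linearly independent over $\mathbb Q$.

Restrict everything to the line $z=z^0+tw$. A monomial becomes $cq^{\beta t}$ with $\beta\in\mathbb Q$, and this equals $\sigma g/g$ for some Gaussian $g$.

Solving recursively by Hurwitz's theorem, we obtain invertible matrices $Y$ and $Y'$ with $\sigma Y=PY$ and $\sigma Y'=P'Y'$. The matrix $Y$ has the shape (P1). The matrix $Y'$ is block triangular like $P'$, and its diagonal blocks are diagonal matrices of Gaussians.

Put $L'=\mathbb K(Y')$. Since $Y'^{-1}\mathbf a$ has entries in $C$, the field $L'$ contains the restricted Appell functions. So all entries of $F$ are algebraic over $L'$.

### Step 4. Removing the smallest faces

We claim that there is a solution of $\sigma\tilde F=P\tilde F$, with entries algebraic over $L'$, such that
$$\tilde F_S=0\quad\text{if }\#S<n-d,\qquad \tilde F_{S_d}=F_{S_d}.\tag{12}$$
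Here the subscripts denote blocks. If $d=n-1$, take $\tilde F=F$.

Let $d=n-2$. Choose $\zeta\in\mathbb Q^n$ with $\langle\zeta,e_i\rangle=0$ for $i\notin S_d$ and $\langle\zeta,\pi_{S_d}w\rangle=1$. Put $\chi_S=\langle\zeta,\pi_Sw\rangle$. Then $\chi_{S_d}=1$. Also $\chi_S=0$ for singleton faces, because both indices in $S_d$ are null.

By property 2, there is a $\mathbb Q$-linear map $\psi:\mathbb C\to\mathbb Q$ with $\psi(1)=\psi(1/\tau)=0$ and $\psi(z_i^0)=\zeta_i$. The rule
$$\partial(c\,q^{at^2+bt})=\psi(b)\,c\,q^{at^2+bt}\qquad(c\in C)$$
defines a derivation of $R$, and hence of $\mathbb K$. It is well defined because $\psi(1/\tau)=0$. It is invariant and kills $P'$ because $\psi(1)=0$.

By Lemma 7(a), $\partial$ extends to an invariant derivation of $L'$. It then extends uniquely, and therefore invariantly, to the algebraic closure of $L'$ in $\mathcal M$.

Since $\pi_{U(S,i)}=\pi_S-\pi_{S\setminus i}$, the derivation $\partial$ multiplies each integer translate of $g_{U(S,i)}$ by $\chi_S-\chi_{S\setminus i}$. Let $H$ be the diagonal matrix equal to $\chi_S$ on the block $S$. By (P2),
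$$\partial P=HP-PH.$$
It follows that $\tilde F=HF-\partial F$ satisfies $\sigma\tilde F=P\tilde F$. Its entries are algebraic over $L'$.

If $S$ is a singleton face or $S=S_d$, then the block $F_S$ has entries in $C$, by (P1). So $\tilde F_S=\chi_SF_S$ for these faces, which proves (12).

### Step 5. One derivation for each line

Let $b$ be a rational vector spanning $U=U(S,i)$. For $\gamma\in\mathbb Z^n$,
$$g_U(z^0+tw+\gamma)=q^{a(t+\beta)^2},\qquad a=Q(\pi_Uw)\ne0,\qquad\beta=\frac{\langle z^0+\gamma,b\rangle}{\langle w,b\rangle}.$$
Suppose that two such Gaussians have types in the same $\sigma$-orbit. Then they have the same $a$, and $\beta-\beta'\in\mathbb Z+(2a\tau)^{-1}\mathbb Z$. By property 2, they come from the same line $U$, and $\beta-\beta'\in\mathbb Z$. So one is obtained from the other by a power of $\sigma$.

Among the Gaussians occurring in (P3), choose representatives $g_1,\dots,g_N$ of the orbits. Choose $y_\alpha$ with $\Delta y_\alpha=g_\alpha$. Lemma 7 applies to
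$$L=\mathbb K(Y,Y',y_1,\dots,y_N),$$
using the block diagonal matrix with blocks $Y$, $Y'$ and $\left(\begin{smallmatrix}1&y_\alpha\\0&1\end{smallmatrix}\right)$.

The map $D\mapsto(Dy_\alpha)_\alpha$ is a $C$-linear map from the invariant $\mathbb K$-linear derivations of $L$ to $C^N$. It is onto. Otherwise, by Lemma 7(b), a nontrivial $C$-linear combination of the $y_\alpha$ would be algebraic over $\mathbb K$, contrary to Lemma 6.

So for $1\le p\le d$ there is such a derivation $D_p$ with $D_py_\alpha=1$ if $g_\alpha$ comes from $U_p$, and $D_py_\alpha=0$ otherwise. Put $X_p=Y^{-1}D_pY$. Its block $(S,T)$ vanishes unless $T\subsetneq S$.

We have $\Delta Y_{S,S\setminus i}=P_{S,S\setminus i}$ and $(X_p)_{S,S\setminus i}=D_pY_{S,S\setminus i}$. By (P3), each entry of $Y_{S,S\setminus i}$ is, up to the common sign and modulo $\mathbb K$, a sum of functions $y_\alpha$ coming from $U(S,i)$. Hence
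$$(X_p)_{S,S\setminus i}=\begin{cases}\pm M_{S,i}&\text{if }U(S,i)=U_p,\\0&\text{otherwise,}\end{cases}\tag{13}$$
where $M_{S,i}$ is a matrix of nonnegative integers with no zero row.

### Step 6. The contradiction

Consider the derivation
$$D=[\cdots[[D_1,D_2],D_3],\dots,D_d].$$
The matrices $Y'^{-1}D_pY'$ are strictly block triangular, with at most $d$ diagonal blocks. By Lemma 7(c), every product of $d$ of the $D_p$ kills $Y'$. So $D$ vanishes on $L'$, and hence on every element of $L$ that is algebraic over $L'$.

Write $\tilde F=Yc$, where $c$ has entries in $C$. Then $\tilde F$ has entries in $L$, and we conclude that
$$D\tilde F=0.$$

We now compute the entry of $D\tilde F$ indexed by the face $[n]$. By (12), the vector $c$ vanishes on faces with fewer than $n-d$ elements, and $c_{S_d}=F_{S_d}$. By Lemma 7(c),
$$D_{p_1}\cdots D_{p_d}\tilde F=YX_{p_1}\cdots X_{p_d}c.$$
The vector $X_{p_1}\cdots X_{p_d}c$ is supported on $[n]$, so multiplication by $Y$ leaves it unchanged. Only chains of faces that descend from $[n]$ by exactly one index at each step contribute to it.

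The expansion of $D$ is $D_1D_2\cdots D_d$ plus signed products with $p_1\ne1$. Those other products contribute nothing, by (11) and (13). For $D_1\cdots D_d$, only the chain $S_0\supset S_1\supset\dots\supset S_d$ contributes, because $S$ and $U(S,i)$ determine $i$. Therefore
$$(D\tilde F)_{[n]}=\pm M_{S_0,1}M_{S_1,2}\cdots M_{S_{d-1},d}\,F_{S_d}=\pm\sum_{\gamma\in\Gamma_{S_d}}n_\gamma F_{S_d}(z^0+tw+\gamma).$$
The $n_\gamma$ are nonnegative integers and are not all zero. By property 3, this sum is nonzero at $t=0$. This contradicts $D\tilde F=0$ and completes the proof of Theorem 3. ∎

### Proof of Corollary 4

By Theorem 3, $f_A$ lies in $\mathcal E_1$ if $d(A)\le1$, and is transcendental over $\mathcal E_1$ otherwise. The inequality $d(A)\le1$ always holds for $n=2$ and never holds for $n\ge4$.

For $n=3$, it holds exactly when the removal of each non-null vertex disconnects $G_A$. A connected graph on three vertices has at most one vertex whose removal disconnects it. So either all indices are null, or, after renumbering, $2$ and $3$ are null and $(A^{-1})_{23}=0$. The last condition is $A_{11}A_{23}=A_{12}A_{13}$. ∎
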